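\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\frs}{f_{\rm RS}}

\begin{document}
\title{Fractional moments: An elementary proof of the replica formula\\ for rank-one matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
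\maketitle

\begin{abstract}
The asymptotic free energy of symmetric rank-one matrix estimation is given by a replica symmetric formula. One half of this statement has a short proof by Gaussian interpolation. For the other half, the existing proofs for a general prior bring in further tools, such as concentration of the overlap or of a constrained free energy. We show that both halves follow from a single comparison inequality, due to Kahane, whose proof is one integration by parts. Applied to the function $a\ln a$ it gives the upper bound on the free energy, and applied to the fractional power $a^\theta$ it gives the lower bound. No concentration inequality, perturbation or Nishimori identity is needed. The argument covers every prior with bounded support and every noise level, and it carries over to tensors of even order.
\end{abstract}

\tableofcontents

\section{Introduction}

The interpolation method of Guerra and Toninelli \cite{Guerra,GT} bounds the free energy of a mean-field spin glass by comparing it with a simpler system. It has been very successful in Bayesian inference, where the replica method predicts that the mutual information is given by a scalar variational problem. A basic example is the estimation of a rank-one matrix in Gaussian noise. For this model the prediction is due to Lesieur, Krzakala and Zdeborov\'a \cite{LKZ}, and interpolation shows in a few lines that it is an upper bound on the free energy \cite{KXZ}.

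The matching lower bound has taken more work. Binary signals were treated in \cite{KM,DAM}. For more general priors the bound was obtained by spatial coupling \cite{BDMKLZ}, by the Aizenman--Sims--Starr scheme \cite{LM}, by the adaptive interpolation method of Barbier and Macris \cite{BM,BM2}, and through a Hamilton--Jacobi equation \cite{Mourrat}. The first of these routes requires the analysis of a message-passing algorithm. The other three perturb the model by a side channel and control the fluctuations of the overlap.

The simplest proof that we know of, and the closest to ours, is that of El Alaoui and Krzakala \cite{EK}. They split the partition function according to the overlap $m$ with the signal, and bound each constrained free energy by an interpolation with trial parameter $|m|$. To recombine the pieces they exchange an expectation with a maximum over $m$. This takes two concentration estimates, one for the noise and one for the signal. Negative values of $m$ are then handled by a further interpolation, between the prior and its symmetrisation.

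In this paper we keep two ideas from \cite{EK}, namely the discretisation of the overlap with the signal and the choice of $|m|$. However, we apply them to a \emph{fractional moment} $\EE[\cZ^\theta]$ of the partition function instead of $\EE[\ln\cZ]$. This removes the remaining steps of their proof:
\begin{itemize}
\item Since $(a+b)^\theta\le a^\theta+b^\theta$, the expectation passes through the sum over $m$. There is no maximum to exchange, so neither concentration estimate is needed.
\item The overlap is never constrained. Both bounds become instances of one comparison lemma, used with the same pair of Gaussian fields.
\item Negative values of $m$ are dealt with by H\"older's inequality.
\end{itemize}
The limit $\theta\to0$ is taken last, in a scalar problem, where it amounts to a Taylor expansion.

The tools themselves are classical. The comparison lemma is a form of Kahane's convexity inequality \cite{Kahane} (see also \cite[Section 3.6]{BP}), and we include its proof. Interpolation for real moments of spin glass partition functions appears in the work of Talagrand \cite{Talagrand}; see \cite{ChenConvex} for a recent discussion. The subadditivity of $a^\theta$ is the starting point of the fractional moment method for disordered pinning models \cite{Toninelli,DGLT}. Replacing a Curie--Weiss interaction by its tangent lines is a standard device, used for instance in \cite{ChenFerro} for spin glasses with a ferromagnetic term. What we add is the observation that, taken together, these tools prove the replica formula with nothing else.

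Section \ref{sec:matrix} contains the complete proof of the formula for matrices, which is \cite[Theorem 1]{BM}. Section \ref{sec:tensor} extends it to tensors of even order. Tensors of odd order and random linear estimation, which are also treated in \cite{BM}, lack the convexity that we use and are not covered here. Appendix \ref{app:renyi} shows that the same argument computes a family of R\'enyi divergences.

\section{The fractional moment argument}\label{sec:matrix}

Vectors are written in boldface and random variables in capitals. The symbol $\EE$ averages over all the random variables present, and $\EE_\bZ$ over $\bZ$ only.

\subsection{Rank-one matrix estimation: Setting and main result}

Let $P_0$ be a probability measure supported in $[-M,M]$, with $M>0$, and let $P:=P_0^{\otimes n}$. A signal $\bS\sim P$ is observed through
\begin{align}\label{model}
W_{ij}=\frac{S_iS_j}{\sqrt n}+\sqrt\Delta\,Z_{ij},\qquad 1\le i\le j\le n,
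\end{align}
where the $Z_{ij}$ are i.i.d.\ $\mathcal N(0,1)$ and independent of $\bS$. The normalising constant of the posterior distribution is the \emph{partition function}
\begin{align}\label{Z}
\cZ(\bs,\bz):=\int P(d\bx)\exp\Big\{\sum_{i\le j}\Big(\frac{x_ix_js_is_j}{n\Delta}+\frac{x_ix_jz_{ij}}{\sqrt{n\Delta}}-\frac{x_i^2x_j^2}{2n\Delta}\Big)\Big\},
\end{align}
and the \emph{free energy} is $f_n:=-n^{-1}\EE[\ln\cZ(\bS,\bZ)]$.

The limit of $f_n$ is expressed through a scalar Gaussian channel. Let $S\sim P_0$ and $\tZ\sim\mathcal N(0,1)$ be independent. For $m\ge0$ put
\begin{align}\label{scalar}
\ell_m(y):=\int P_0(dx)\exp\Big\{\sqrt{\frac m\Delta}\,xy-\frac{mx^2}{2\Delta}\Big\},
\qquad U_m:=\ln\ell_m\Big(\sqrt{\frac m\Delta}\,S+\tZ\Big).
\end{align}
The \emph{replica symmetric (RS) potential} is the continuous function
\begin{align}\label{potential}
\frs(m;\Delta):=\frac{m^2}{4\Delta}-\EE[U_m].
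\end{align}
In the notation of \cite{BM}, the term $-\EE[U_m]$ is $f_{\rm den}(\Sigma(m;\Delta))$.

\begin{thm}[RS formula for matrices]\label{thm:matrix}
For every $\Delta>0$ and every $P_0$ with bounded support,
\begin{align*}
\lim_{n\to\infty}f_n=\min_{m\ge0}\frs(m;\Delta).
\end{align*}
\end{thm}

\begin{proof}
Let $f_*$ be the minimum of $\frs(\cdot\,;\Delta)$ over $[0,M^2]$. Propositions \ref{prop:upper} and \ref{prop:lower} below give, for $n\ge2$,
\begin{align*}
f_*-C\sqrt{\frac{\ln n}{n}}\le f_n\le\inf_{m\ge0}\frs(m;\Delta)\le f_*.
\end{align*}
Hence $f_n\to f_*$, and the infimum over $m\ge 0$ is attained and equals $f_*$.
\end{proof}

\begin{remark}[Mutual information]
One has $I(\bS;\bW)/n=f_n+\EE[S^2]^2/(4\Delta)+\mathcal O(n^{-1})$, so the theorem also gives the asymptotic mutual information.
\end{remark}

\subsection{The comparison lemma}

Let $u:[-M,M]^n\to\RR^d$ be continuous, and let $\mu$ be a finite, non-zero, positive measure on $[-M,M]^n$. For $\bz\in\RR^d$ define
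\begin{align*}
L_{u,\mu}(\bz):=\int\mu(d\bx)\,e^{u(\bx)\cdot\bz-\frac12|u(\bx)|^2},\qquad L_u:=L_{u,P}.
\end{align*}
Let $\bZ$ be a standard Gaussian vector in $\RR^d$, independent of $\bS$. Then $L_u$ is the density of $u(\bS)+\bZ$ with respect to the law of $\bZ$. In other words,
\begin{align}\label{density}
\EE[g(u(\bS)+\bZ)]=\EE[L_u(\bZ)\,g(\bZ)]
\end{align}
whenever either side is defined. In the same way, $\ell_m$ is the density of $\sqrt{m/\Delta}\,S+\tZ$ with respect to the law of $\tZ$.

\begin{lemma}[Kahane's comparison]\label{lem:kahane}
Let $u$ and $v$ be continuous maps from $[-M,M]^n$ to $\RR^d$ and $\RR^{d'}$ respectively. Suppose that, for some $c\ge0$,
\begin{align*}
u(\bx)\cdot u(\bx')\ge v(\bx)\cdot v(\bx')-c\qquad\text{for all }\bx,\bx'.
\end{align*}
Set $A:=L_{u,\mu}(\bZ)$ and $B:=L_{v,\mu}(\bZ')$, where $\bZ$ and $\bZ'$ are standard Gaussian vectors.
\begin{enumerate}
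\item[(i)] If $\mu$ is a probability measure, then $\EE[A\ln A]\ge\EE[B\ln B]-c/2$.
\item[(ii)] If $0<\theta\le1$, then $\EE[A^\theta]\le e^{\theta(1-\theta)c/2}\,\EE[B^\theta]$.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:kahane}. For the rest of Section \ref{sec:matrix}, apart from that proof, we take
\begin{align*}
u(\bx):=\Big(\frac{x_ix_j}{\sqrt{n\Delta}}\Big)_{i\le j},\qquad v_m(\bx):=\sqrt{\frac m\Delta}\,\bx\quad(m\ge0).
\end{align*}
These maps describe the original model and the decoupled one:
\begin{align}\label{ends}
\cZ(\bs,\bz)=L_u(u(\bs)+\bz),\qquad L_{v_m}(\bz')=\prod_{i=1}^n\ell_m(z_i').
\end{align}
They are linked by completing a square. With the \emph{overlap} $q:=\bx\cdot\bx'/n$, we have for every $m\in\RR$
\begin{align}\label{square}
u(\bx)\cdot u(\bx')=\frac m\Delta\,\bx\cdot\bx'-\frac{nm^2}{2\Delta}
+\Big\{\frac{n(q-m)^2}{2\Delta}+\frac1{2n\Delta}\sum_{i=1}^n(x_ix_i')^2\Big\}.
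\end{align}
The term in braces is non-negative. Therefore, for each $m\ge0$,
\begin{align}\label{below}
\text{Lemma \ref{lem:kahane} applies to $u$ and $v=v_m$, with }c=\frac{nm^2}{2\Delta}.
\end{align}
On the other hand $|q|\le M^2$, so $q$ lies within $M^2/n$ of a point of the grid $G:=\{kM^2/n:k=-n,\dots,n\}$. At that point the term in braces is at most $M^4/\Delta$. Therefore
\begin{align}\label{above}
e^{u(\bx)\cdot u(\bx')}\le e^{M^4/\Delta}\sum_{m\in G}\exp\Big\{\frac m\Delta\,\bx\cdot\bx'-\frac{nm^2}{2\Delta}\Big\}.
\end{align}

\subsection{Upper bound}

We first recover the bound of \cite{KXZ}.

\begin{proposition}[Upper bound]\label{prop:upper}
For all $n\ge1$ and $m\ge0$ we have $f_n\le\frs(m;\Delta)$.
\end{proposition}

\begin{proof}
By \eqref{density} and \eqref{ends},
\begin{align*}
\EE[L_u(\bZ)\ln L_u(\bZ)]=-nf_n,\qquad \EE[L_{v_m}(\bZ')\ln L_{v_m}(\bZ')]=n\,\EE[U_m].
\end{align*}
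By \eqref{below}, Lemma \ref{lem:kahane}(i) with $\mu=P$ gives $-nf_n\ge n\,\EE[U_m]-nm^2/(4\Delta)$.
\end{proof}

\subsection{Lower bound}

The converse rests on the following estimate.

\begin{lemma}[Fractional moments]\label{lem:moment}
For all $n\ge1$ and $0<\theta\le1$,
\begin{align}\label{moment}
\EE[\cZ(\bS,\bZ)^\theta]\le e^{\theta M^4/\Delta}\sum_{m\in G}e^{-\theta(1+\theta)\frac{nm^2}{4\Delta}}\,\big(\EE[e^{\theta U_{|m|}}]\big)^n.
\end{align}
\end{lemma}

\begin{proof}
Fix $\bs\in[-M,M]^n$ and let $\mu_m(d\bx):=e^{m\,\bx\cdot\bs/\Delta}P(d\bx)$. The signal enters \eqref{Z} only through the factor $e^{u(\bx)\cdot u(\bs)}$. We bound this factor by \eqref{above} and use the subadditivity of $a\mapsto a^\theta$:
\begin{align}\label{split}
\cZ(\bs,\bZ)^\theta\le e^{\theta M^4/\Delta}\sum_{m\in G}e^{-\theta\frac{nm^2}{2\Delta}}\,L_{u,\mu_m}(\bZ)^\theta.
\end{align}
Consider one term, and write $m=\sigma|m|$ with $\sigma=\pm1$. Since $\mu_m$ is a product measure, Lemma \ref{lem:kahane}(ii) with $v=v_{|m|}$, which is allowed by \eqref{below}, yields
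\begin{align*}
\EE_\bZ[L_{u,\mu_m}(\bZ)^\theta]
&\le e^{\theta(1-\theta)\frac{nm^2}{4\Delta}}\,\EE_{\bZ'}[L_{v_{|m|},\mu_m}(\bZ')^\theta]\\
&=e^{\theta(1-\theta)\frac{nm^2}{4\Delta}}\prod_{i=1}^n\EE_{\tZ}\Big[\ell_{|m|}\big(\sigma\sqrt{|m|/\Delta}\,s_i+\tZ\big)^\theta\Big].
\end{align*}
Now average over the signal. Its components are i.i.d., so the product becomes the $n$-th power of
\begin{align*}
\EE\Big[\ell_{|m|}\big(\sigma\sqrt{|m|/\Delta}\,S+\tZ\big)^\theta\Big]
=\EE\big[\ell_{|m|}(\sigma\tZ)\,\ell_{|m|}(\tZ)^\theta\big]
\le\EE\big[\ell_{|m|}(\tZ)^{1+\theta}\big]
=\EE[e^{\theta U_{|m|}}].
\end{align*}
The two equalities hold because $y\mapsto\ell_{|m|}(\pm y)$ is the density of $\pm\sqrt{|m|/\Delta}\,S+\tZ$ with respect to the law of $\tZ$. The inequality is H\"older's, with exponents $1+\theta$ and $(1+\theta)/\theta$, together with the symmetry of $\tZ$. Inserting these bounds in the expectation of \eqref{split} gives \eqref{moment}, since $-\theta/2+\theta(1-\theta)/4=-\theta(1+\theta)/4$.
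\end{proof}

It remains to let $\theta$ tend to zero.

\begin{proposition}[Lower bound]\label{prop:lower}
There is a constant $C$, depending only on $M$ and $\Delta$, such that for all $n\ge2$
\begin{align*}
f_n\ge\min_{0\le m\le M^2}\frs(m;\Delta)-C\sqrt{\frac{\ln n}{n}}.
\end{align*}
\end{proposition}

\begin{proof}
For $0\le m\le M^2$, definition \eqref{scalar} gives $|U_m|\le V:=3M^4/(2\Delta)+M^2|\tZ|/\sqrt\Delta$. Using $e^y\le1+y+\frac12y^2e^{|y|}$ and then $1+y\le e^y$, we get for $0<\theta\le1$
\begin{align}\label{taylor}
\EE[e^{\theta U_m}]\le\exp\big\{\theta\,\EE[U_m]+C_0\theta^2\big\},\qquad C_0:=\tfrac12\EE[V^2e^V]<\infty.
\end{align}
So each of the $2n+1$ terms of the sum in \eqref{moment} is at most $\exp\{-n\theta\frs(|m|;\Delta)+nC_0\theta^2\}$. By Jensen's inequality,
\begin{align*}
-f_n\le\frac1{n\theta}\ln\EE[\cZ(\bS,\bZ)^\theta]
\le-\min_{0\le m\le M^2}\frs(m;\Delta)+C_0\theta+\frac{M^4}{n\Delta}+\frac{\ln(2n+1)}{n\theta}.
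\end{align*}
Take $\theta=\sqrt{(\ln n)/n}$.
\end{proof}

\subsection{Proof of the comparison lemma}\label{sec:kahane}

Take $\bZ$ and $\bZ'$ independent. For $t\in[0,1]$ let $A_t:=\int\mu(d\bx)\,w_t(\bx)$, where
\begin{align*}
w_t(\bx):=\exp\Big\{\sqrt t\,u(\bx)\cdot\bZ+\sqrt{1-t}\,v(\bx)\cdot\bZ'-\frac t2|u(\bx)|^2-\frac{1-t}2|v(\bx)|^2\Big\}.
\end{align*}
Thus $A_1=A$ and $A_0=B$. Let $\phi(a)$ be $a\ln a$ or a power of $a$. Since $u$ and $v$ are bounded, $|\ln w_t(\bx)|$ and $|\ln A_t|$ are at most a constant times $1+|\bZ|+|\bZ'|$. This shows that $\EE[\phi(A_t)]$ is continuous on $[0,1]$, and it justifies the calculation below. For $0<t<1$,
\begin{align*}
\frac d{dt}\EE[\phi(A_t)]=\frac12\int\mu(d\bx)\,\EE\Big[\phi'(A_t)\,w_t(\bx)\Big(\frac{u(\bx)\cdot\bZ}{\sqrt t}-|u(\bx)|^2-\frac{v(\bx)\cdot\bZ'}{\sqrt{1-t}}+|v(\bx)|^2\Big)\Big].
\end{align*}
We integrate by parts in $\bZ$ and $\bZ'$. The derivatives that fall on $w_t(\bx)$ cancel the terms $|u(\bx)|^2$ and $|v(\bx)|^2$. Those that fall on $\phi'(A_t)$ leave
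\begin{align}\label{derivative}
\frac d{dt}\EE[\phi(A_t)]=\frac12\EE[\phi''(A_t)\,D_t],
\end{align}
where, by hypothesis,
\begin{align*}
D_t:=\iint\mu(d\bx)\mu(d\bx')\,w_t(\bx)w_t(\bx')\big\{u(\bx)\cdot u(\bx')-v(\bx)\cdot v(\bx')\big\}\ge-cA_t^2.
\end{align*}
For (i), take $\phi(a)=a\ln a$. Then $\phi''(a)=1/a$ and $\EE[A_t]=1$, so \eqref{derivative} is at least $-c/2$. For (ii), take $\phi(a)=a^\theta$. Then $\phi''(a)=-\theta(1-\theta)a^{\theta-2}\le0$, so $\frac d{dt}\ln\EE[A_t^\theta]\le\theta(1-\theta)c/2$. In both cases we conclude by integrating over $t\in(0,1)$. \qed

\medskip
This completes the proof of Theorem \ref{thm:matrix}.

\section{Application to tensors of even order}\label{sec:tensor}

\subsection{Rank-one tensor estimation: Setting and result}

Let $p\ge2$ be even. We now observe $\sqrt\Delta\,(u(\bS)+\bZ)$, where
\begin{align*}
u(\bx):=\Big(\sqrt{\frac{(p-1)!}{\Delta n^{p-1}}}\;x_{i_1}\cdots x_{i_p}\Big)_{i_1\le\dots\le i_p}.
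\end{align*}
As before, $\cZ(\bs,\bz):=L_u(u(\bs)+\bz)$ and $f_n:=-n^{-1}\EE[\ln\cZ(\bS,\bZ)]$. The potential becomes
\begin{align*}
\frs^{(p)}(m;\Delta):=\frac{(p-1)m^p}{2p\Delta}-\EE[U_{m^{p-1}}].
\end{align*}
The following formula is known for all $p$ \cite{LMLKZ,BM}.

\begin{thm}[RS formula for even tensors]
For even $p$, every $\Delta>0$ and every $P_0$ with bounded support, $\lim_{n\to\infty}f_n=\min_{m\ge0}\frs^{(p)}(m;\Delta)$.
\end{thm}

\subsection{Proof of the RS formula}

Only the identity \eqref{square} needs to be replaced. The constants below depend on $p$, $M$ and $\Delta$. There are $\mathcal O(n^{p-1})$ multi-indices with a repeated entry, so $|u(\bx)\cdot u(\bx')-nq^p/(p\Delta)|\le C_1$. The convex function $q\mapsto q^p$ lies above each of its tangents, and it is within $\mathcal O(n^{-2})$ of the tangent at the point of $G$ nearest to $q$. With $c_m:=(p-1)nm^p/(p\Delta)=c_{|m|}$, it follows that
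\begin{align*}
u(\bx)\cdot u(\bx')&\ge v_{m^{p-1}}(\bx)\cdot v_{m^{p-1}}(\bx')-c_m-C_1\qquad(m\ge0),\\
e^{u(\bx)\cdot u(\bx')}&\le e^{C_2}\sum_{m\in G}\exp\Big\{\frac{m^{p-1}}\Delta\,\bx\cdot\bx'-c_m\Big\}.
\end{align*}
We use these in place of \eqref{below} and \eqref{above}. The proof of Proposition \ref{prop:upper} gives $f_n\le\frs^{(p)}(m;\Delta)+C_1/(2n)$ for all $m\ge0$. The proof of Lemma \ref{lem:moment}, with $\mu_{m^{p-1}}$ and $v_{|m|^{p-1}}$, gives
\begin{align*}
\EE[\cZ(\bS,\bZ)^\theta]\le e^{\theta(C_1+C_2)}\sum_{m\in G}e^{-\theta(1+\theta)c_m/2}\,\big(\EE[e^{\theta U_{|m|^{p-1}}}]\big)^n.
\end{align*}
The bound \eqref{taylor} holds for indices in $[0,M^{2(p-1)}]$, with another constant. Taking $\theta=\sqrt{(\ln n)/n}$ as before, we obtain $f_n\ge\min_{0\le m\le M^2}\frs^{(p)}(m;\Delta)-o(1)$. The two bounds combine as in the proof of Theorem \ref{thm:matrix}. \qed

\appendix
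\section{R\'enyi divergences}\label{app:renyi}

Lemma \ref{lem:moment} is sharp on the exponential scale. Return to the matrix model \eqref{model} and fix $0<\theta\le1$. By \eqref{density} and \eqref{ends}, the R\'enyi divergence of order $1+\theta$ between the laws of $\bW$ and of the noise $\sqrt\Delta\,\bZ$ is
\begin{align*}
\mathcal R_n(\theta):=\frac1\theta\ln\EE[L_u(\bZ)^{1+\theta}]=\frac1\theta\ln\EE[\cZ(\bS,\bZ)^\theta].
\end{align*}
Taking $\phi(a)=a^{1+\theta}$ in \eqref{derivative} gives $\EE[A^{1+\theta}]\ge e^{-\theta(1+\theta)c/2}\,\EE[B^{1+\theta}]$. With $\mu=P$ and \eqref{below}, this says that for every $m\ge0$
\begin{align*}
\frac{\mathcal R_n(\theta)}n\ge\Phi_\theta(m):=\frac1\theta\ln\EE[e^{\theta U_m}]-\frac{(1+\theta)m^2}{4\Delta}.
\end{align*}
Lemma \ref{lem:moment} provides the converse, so that
\begin{align*}
0\le\frac{\mathcal R_n(\theta)}n-\sup_{m\ge0}\Phi_\theta(m)\le\frac{M^4}{n\Delta}+\frac{\ln(2n+1)}{n\theta}.
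\end{align*}
Thus a replica symmetric formula holds for every order in $(1,2]$, and Theorem \ref{thm:matrix} is its limiting case $\theta\to0$.

{\small
\begin{thebibliography}{99}

\bibitem{Guerra} F.~Guerra. Sum rules for the free energy in the mean field spin glass model. \emph{Fields Institute Communications}, 30:161--170, 2001.

\bibitem{GT} F.~Guerra and F.~L. Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Commun. Math. Phys.}, 230:71--79, 2002.

\bibitem{LKZ} T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a. Phase transitions in sparse PCA. In \emph{IEEE Int. Symp. Information Theory}, 2015.

\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. In \emph{IEEE Information Theory Workshop}, 2016. arXiv:1603.08447.

\bibitem{KM} S.~B. Korada and N.~Macris. Exact solution of the gauge symmetric $p$-spin glass model on a complete graph. \emph{J. Stat. Phys.}, 136:205--230, 2009.

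\bibitem{DAM} Y.~Deshpande, E.~Abbe and A.~Montanari. Asymptotic mutual information for the balanced binary stochastic block model. \emph{Information and Inference}, 6:125--170, 2017.

\bibitem{BDMKLZ} J.~Barbier, M.~Dia, N.~Macris, F.~Krzakala, T.~Lesieur and L.~Zdeborov\'a. Mutual information for symmetric rank-one matrix estimation: A proof of the replica formula. In \emph{Advances in Neural Information Processing Systems}, 2016. arXiv:1606.04142.

\bibitem{LM} M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Relat. Fields}, 173:859--929, 2019. arXiv:1611.03888.

\bibitem{BM} J.~Barbier and N.~Macris. The adaptive interpolation method: A simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Relat. Fields}, 174:1133--1185, 2019. arXiv:1705.02780.

\bibitem{BM2} J.~Barbier and N.~Macris. The adaptive interpolation method for proving replica formulas. Applications to the Curie--Weiss and Wigner spike models. \emph{J. Phys. A}, 52:294002, 2019. arXiv:1901.06516.

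\bibitem{Mourrat} J.-C. Mourrat. Hamilton--Jacobi equations for mean-field disordered systems. \emph{Ann. H. Lebesgue}, 4:453--484, 2021.

\bibitem{EK} A.~El Alaoui and F.~Krzakala. Estimation in the spiked Wigner model: A short proof of the replica formula. In \emph{IEEE Int. Symp. Information Theory}, 2018. arXiv:1801.01593.

\bibitem{Kahane} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec}, 9:105--150, 1985.

\bibitem{BP} N.~Berestycki and E.~Powell. Gaussian free field and Liouville quantum gravity. arXiv:2404.16642, 2024.

\bibitem{Talagrand} M.~Talagrand. Large deviations, Guerra's and A.S.S. schemes, and the Parisi hypothesis. \emph{J. Stat. Phys.}, 126:837--894, 2007.

\bibitem{ChenConvex} W.-K. Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351, 2023.

\bibitem{Toninelli} F.~L. Toninelli. Disordered pinning models and copolymers: Beyond annealed bounds. \emph{Ann. Appl. Probab.}, 18:1569--1587, 2008. arXiv:0709.1629.

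\bibitem{DGLT} B.~Derrida, G.~Giacomin, H.~Lacoin and F.~L. Toninelli. Fractional moment bounds and disorder relevance for pinning models. \emph{Commun. Math. Phys.}, 287:867--887, 2009. arXiv:0712.2515.

\bibitem{ChenFerro} W.-K. Chen. On the mixed even-spin Sherrington--Kirkpatrick model with ferromagnetic interaction. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 50:63--83, 2014.

\bibitem{LMLKZ} T.~Lesieur, L.~Miolane, M.~Lelarge, F.~Krzakala and L.~Zdeborov\'a. Statistical and computational phase transitions in spiked tensor estimation. In \emph{IEEE Int. Symp. Information Theory}, 2017. arXiv:1701.08010.

\end{thebibliography}
}
\end{document}
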